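\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\setlist[enumerate]{leftmargin=1.8em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}.}

\begin{document}

\title{Non-uniqueness of energy-maximizing vortex rings\\ for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Benjamin's variational problem for vortex rings, in which the kinetic energy is maximized over all rearrangements of a given relative vorticity at fixed impulse. We prove that the maximizer need not be unique up to translation. For an explicit class of vorticities with two levels, there is an impulse at which a single ring and a pair of concentric rings are both global maximizers, and they travel at different speeds. For every $N$, we also find a smooth vorticity whose rearrangement class contains at least $N$ geometrically distinct maximizers, each having at least $N$ components. These maximizers belong to disjoint orbitally stable sets.
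\end{abstract}

\section{Introduction}

\subsection{Axi-symmetric Euler equations}

This paper concerns steadily translating solutions of the three-dimensional incompressible Euler equations which are axi-symmetric and have no swirl. Let $\Pi=\{x=(r,z):r>0\}$ and $\ud\nu=r\,\ud r\,\ud z$. The relative vorticity $\xi=\omega^\theta/r$ of such a flow solves
\begin{equation}\label{eq:Euler}
\rd_t\xi+V\cdot\nb\xi=0,\qquad V=\frac1r(-\rd_z\psi,\rd_r\psi),\qquad \psi=\calG[\xi]:=\int_\Pi G(\cdot,x')\xi(x')\,\ud\nu(x'),
\end{equation}
with the kernel $G$ given in \eqref{eq:G}. For bounded initial data with bounded support, there is a unique global solution. It is transported by a flow preserving $\nu$, and it conserves the \textit{energy} and the \textit{impulse}
\begin{equation*}
E[\xi]=\frac12\int_\Pi\xi\,\calG[\xi]\,\ud\nu,\qquad P[\xi]=\frac12\int_\Pi r^2\xi\,\ud\nu ;
\end{equation*}
see \cite{UY,Choi}. If
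\begin{equation}\label{eq:TW}
\xi=f(\Psi),\qquad \Psi:=\calG[\xi]-\tfrac12Wr^2
\end{equation}
for a nondecreasing function $f$, then $\xi(r,z-Wt)$ is a weak solution of \eqref{eq:Euler}. We call such a $\xi$ a \textit{traveling wave} of speed $W$.

\subsection{Benjamin's variational problem}

By a \textit{profile} we mean a bounded, nonincreasing and compactly supported function $\zeta:[0,\infty)\to[0,\infty)$. Its \textit{rearrangement class} $\calR(\zeta)$ consists of all $\xi\ge0$ on $\Pi$ with $\nu(\{\xi>t\})=|\{\zeta>t\}|$ for every $t>0$. Following Kelvin, Benjamin \cite{Ben} proposed to find vortex rings by solving
\begin{equation}\label{eq:Ben}
\text{maximize } E[\xi]\quad\text{subject to}\quad \xi\in\calR(\zeta),\quad P[\xi]=\mu .
\end{equation}
We write $S_\mu(\zeta)$ for the set of maximizers. Every quantity in \eqref{eq:Ben} is conserved by \eqref{eq:Euler}, so that compactness of maximizing sequences implies stability of the \textit{set} $S_\mu(\zeta)$. To pass from the set to one traveling wave, one would like to know that the maximizer is unique up to translations in $z$. This uniqueness question accompanies the method both for rings and for planar vortex pairs. It is raised in \cite{BNL}, and \cite{AJQZ} describes it as largely open.

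\subsection{Main results}

We show that for vortex rings the answer is negative. Throughout, $\varphi$ is a fixed profile which vanishes on $[1,\infty)$ and has integral one. One may take $\varphi=\mathbf 1_{[0,1)}$, or a smooth function.

\begin{theorem}[Two maximizers]\label{thm:two}
Let $\zeta(v)=\varphi(v)+\Lambda\varphi(\Lambda v)$. For every sufficiently large $\Lambda$, there is an impulse $\mu=\Lambda^{1/9+o(1)}$ for which $S_\mu(\zeta)$ contains two compactly supported traveling waves $\xi^{(1)},\xi^{(2)}$ with the following properties as $\Lambda\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item In the Hausdorff distance,
\[
\mu^{-1/2}\spt\xi^{(1)}\to\{(1,0)\},\qquad \mu^{-1/2}\spt\xi^{(2)}\to\{(\tfrac15,0),(\tfrac75,0)\}.
\]
\item Their speeds satisfy $W^{(1)}-W^{(2)}=\big(\frac{9}{20\pi}+o(1)\big)\mu^{-1/2}$.
\end{enumerate}
Moreover, $S_{\mu'}(\zeta)$ is nonempty for all $\mu'\in[\Lambda^{1/12},\Lambda^{1/6}]$, but there is no $L^1$-continuous curve $\mu'\mapsto\xi\in S_{\mu'}(\zeta)$ on this interval.
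\end{theorem}

Thus the energy, the impulse and the whole distribution of vorticity do not determine the speed of a maximizer, or even its number of rings. Our second result shows that neither the number of maximizers nor the number of their components admits a universal bound.

\begin{theorem}[Arbitrarily many maximizers]\label{thm:many}
For every $N\ge1$, there is a profile $\zeta$ such that $\calR(\zeta)$ contains a function in $C_c^\infty(\Pi)$ and $S_1(\zeta)$ contains at least $N$ elements, no two of which are translates of each other. Every element of $S_1(\zeta)$ is a traveling wave whose support is compact and has at least $N$ connected components.
\end{theorem}

The competing configurations are stable separately. In the next statement, distances are measured in the norm $\int_\Pi(1+r^2)|\cdot|\,\ud\nu$.

\begin{theorem}[Orbital stability]\label{thm:stab}
In the setting of either theorem above, $S_\mu(\zeta)$ is a finite union of translation invariant sets $S^\kappa$ at positive distance from one another, and the maximizers obtained there lie in different sets $S^\kappa$. For any $h,\varepsilon>0$ there exists $\delta>0$ such that, if $\xi_0$ has bounded support, $0\le\xi_0\le h$ and $\dist(\xi_0,S^\kappa)<\delta$, then the corresponding solution of \eqref{eq:Euler} satisfies
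\[
\dist(\xi(t),S^\kappa)<\varepsilon\qquad\text{for all }t\in\mathbb R .
\]
\end{theorem}

We do not claim that each $S^\kappa$ is a single orbit.

\subsection{Discussion}

We comment on earlier work and on the origin of our arguments.

\begin{enumerate}
\item \textit{Existence and uniqueness of maximizers}. Friedman and Turkington \cite{FT} treated uniform and penalized vorticity. Burton \cite{Bur} solved \eqref{eq:Ben} for general profiles after passing to the weak closure of $\calR(\zeta)$. Stability theorems for sets of maximizers can be found in \cite{BNL,CQZZ}. Uniqueness is known for Hill's vortex \cite{AF86,Choi}, for Norbury's rings close to it \cite{AF88}, and for certain families of thin rings \cite{CLQZZ}. For recent progress, see \cite{AW,QZ} and, in the plane, \cite{AJQZ}. We know of no earlier example in which uniqueness fails for \eqref{eq:Ben}. In galactic dynamics, non-uniqueness for an energy--Casimir problem was found by Schaeffer \cite{Sch}.

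Our examples need at least two levels of vorticity, so they do not decide uniqueness along the Fraenkel--Norbury family of uniform rings. They also rely on the logarithm in the speed of a thin ring, which has no counterpart for planar vortex pairs.

\item \textit{Traveling waves with several rings}. Steady flows with several coaxial rings were constructed by Buffoni \cite{Buf} and by Ao, Liu and Wei \cite{ALW}. For general concentrated data, the global dynamics of one ring is studied in \cite{GJZ}. To our knowledge, Theorem \ref{thm:stab} is the first stability result, valid for all time, for several rings which remain at a bounded distance from each other.

\item \textit{The variational method}. We use the scheme by which Chae, Choi and Jeong \cite{CCJ}, building on \cite{FT,Choi}, constructed traveling waves for active vector models. The impulse constraint is relaxed to an inequality, and compactness comes from Steiner symmetrization and pointwise kernel bounds. The speed is a Lagrange multiplier, which is evaluated by symmetrizing the kernel. The convex relaxation of $\calR(\zeta)$ is due to Burton, and deducing concentration from the leading term of the energy goes back to \cite{FT}. The stability proof uses ideas from \cite{BG,BNL}. What is new here is that for vorticity with several scales, this scheme reduces \eqref{eq:Ben} to a maximization over \textit{partitions} of a finite set. A covering argument then turns ties between partitions into exact ties between maximizers.
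\end{enumerate}

\subsection{Derivation of the reduced problem}

We explain heuristically where the numbers in Theorem \ref{thm:two} come from. A ring of radius $R$, circulation $\Gamma$ and core size $e^{-\alpha\ell}$, with $\ell\gg1$, has energy about $\frac{\ell}{4\pi}\alpha\Gamma^2R$ and impulse about $\frac12\Gamma R^2$. Take two cores of unit circulation and sizes $e^{-t\ell}$ and $e^{-(t+1)\ell}$, and set $P=1$.

If the cores are kept apart, each of them can take its best radius, and the resulting value of $4\pi E/\ell$ is $\sqrt{2(t^2+(t+1)^2)}$. If the thinner core is placed inside the thicker one, they must share a radius, but they gain interaction energy. The value is then $4t+1$. The two values agree at $t=1/6$, and no intermediate arrangement does as well.

\subsection*{Organization of the paper}
In \S\ref{sec:structure} we describe the maximizers for profiles with several scales. Theorems \ref{thm:two} and \ref{thm:many} are proved in \S\ref{sec:nonunique}, and Theorem \ref{thm:stab} in \S\ref{sec:stab}.

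\section{Structure of the maximizers}\label{sec:structure}

Integrals over subsets of $\Pi$ are taken with respect to $\nu$. A prime on a function inside a double integral indicates evaluation at $x'=(r',z')$.

\subsection{Stream function and energy}

The kernel in \eqref{eq:Euler} is
\begin{equation}\label{eq:G}
G(x,x')=\frac{\sqrt{rr'}}{2\pi}\calF(\rho^2),\qquad \rho:=\frac{|x-x'|}{\sqrt{rr'}},\qquad \calF(q):=\int_0^\pi\frac{\cos\theta\,\ud\theta}{\sqrt{2(1-\cos\theta)+q}} .
\end{equation}
One has $\calF>0$ and $\calF'<0$. The expansions of $\calF$ and $\calF'$ at $0$ and $\infty$ in \cite{FS} give
\begin{equation}\label{eq:F}
\big|\calF(\rho^2)-\log_+\tfrac1\rho\big|\le C,\qquad \calF(\rho^2)\le C\rho^{-1/2},\qquad |q\calF'(q)|\le C,\qquad \lim_{q\to0}q\calF'(q)=-\tfrac12 .
\end{equation}
If $\rho<1$, then $r/3\le r'\le3r$. Consequently,
\begin{equation}\label{eq:ball}
\nu(\{x':\rho(x,x')<t\})\le9\pi r^3t^2\qquad\text{for }0<t\le1 .
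\end{equation}

We call $\xi\ge0$ \textit{symmetric} if it is even in $z$ and nonincreasing in $|z|$. The \textit{radial marginal} $\hat\xi$ is the image of the measure $\xi\,\ud\nu$ under $x\mapsto r$. The Steiner symmetrization $\xi^*$ in $z$ has the same distribution function and radial marginal as $\xi$. Since $G$ is strictly decreasing in $|z-z'|$, the Riesz inequality and its strict form \cite[Theorems 3.7 and 3.9]{LL}, applied for each pair $(r,r')$, show that
\begin{equation}\label{eq:Riesz}
E[\xi^*]\ge E[\xi],\quad\text{with equality only if $\xi$ is a translate of $\xi^*$.}
\end{equation}

\subsection{Variational framework and key proposition}

Fix circulations $\Gamma_1,\dots,\Gamma_n>0$. Given exponents $0=\alpha_0<\alpha_1<\dots<\alpha_n$ and $\ell\ge1$, put
\begin{equation}\label{eq:zeta}
h_i:=e^{2\alpha_i\ell},\qquad \zeta_i(v):=\Gamma_ih_i\varphi(h_iv),\qquad \zeta:=\sum_{i=1}^n\zeta_i,\qquad Z(v):=\int_0^v\zeta .
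\end{equation}
We work with the relaxed classes
\begin{equation*}
K':=\Big\{\xi\ge0\ :\ P[\xi]<\infty,\ \int_A\xi\le Z(\nu(A))\text{ for all measurable }A\Big\},\qquad K:=\{\xi\in K':P[\xi]\le1\},
\end{equation*}
and set $I:=\sup_KE$. Both classes are convex and invariant under Steiner symmetrization. Among functions of finite impulse, $K'$ contains $\calR(\zeta)$ and all sums $\sum_i\xi_i$ with $\xi_i\in\calR(\zeta_i)$. Taking $A=\{\xi>t\}$, we see that every $\xi\in K'$ satisfies
\begin{equation}\label{eq:major}
\int_\Pi(\xi-t)_+\le\int_0^\infty(\zeta-t)_+\qquad\text{for all }t\ge0 .
\end{equation}
In particular $\xi\le\zeta(0)$, $\int\xi\le\sum_i\Gamma_i$ and $\|\xi\|_{L^2}\le\|\zeta\|_{L^2}$. It follows that $K$ is weakly compact in $L^2(\nu)$.

We next define the reduced problem. For $m\in[0,\infty)^n$, let $|m|=\sum_im_i$ and
\begin{equation}\label{eq:e}
e(m):=\sum_{i,j}\min(\alpha_i,\alpha_j)m_im_j=\sum_i(\alpha_i-\alpha_{i-1})(m_i+\dots+m_n)^2 .
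\end{equation}
For $B\subset\{1,\dots,n\}$, let $m^B$ be the vector with entries $\Gamma_i\mathbf 1_{i\in B}$, and write $\Gamma_B=|m^B|$ and $e_B=e(m^B)$. With $\calB$ ranging over the partitions of $\{1,\dots,n\}$, define
\begin{equation}\label{eq:J}
J:=\max_{\calB}\sum_{B\in\calB}\frac{e_B^2}{\Gamma_B},\qquad R_B:=\sqrt{\frac2J}\,\frac{e_B}{\Gamma_B}.
\end{equation}
A partition attaining the maximum is called \textit{optimal}. For an optimal partition,
\begin{equation}\label{eq:sums}
\sum_B\Gamma_BR_B^2=2,\qquad \sum_BR_Be_B=\sqrt{2J}.
\end{equation}
The following condition will ensure that maximizers in $K$ lose no vorticity:
\begin{equation}\label{eq:H}
\text{in every optimal partition, the block $B$ containing $1$ satisfies }\ e_B<4\alpha_1\Gamma_B^2 .
\end{equation}

All three theorems rest on the next proposition.

\begin{proposition}\label{prop:key}
Let $\ell\to\infty$ along a sequence, and let $\alpha=\alpha(\ell)$ converge to $\bar\alpha$, where $0<\bar\alpha_1<\dots<\bar\alpha_n$ and \eqref{eq:H} holds at $\bar\alpha$. Let $\xi=\xi_\ell$ be a symmetric maximizer of $E$ in $K$. Then there are a subsequence and a partition $\calB$, optimal at $\bar\alpha$, such that the following hold, with $R_B$ evaluated at $\bar\alpha$.
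\begin{enumerate}[label=(\roman*)]
\item $\hat\xi\rightharpoonup\sum_{B\in\calB}\Gamma_B\delta_{R_B}$, and $\spt\xi\to\{(R_B,0):B\in\calB\}$ in the Hausdorff distance.
\item For large $\ell$, we have $\xi\in\calR(\zeta)$ and $P[\xi]=1$, and $\xi$ is a traveling wave.
\item Its speed satisfies $2W=E[\xi]+\frac{3}{8\pi}\sum_{B\in\calB}R_B\Gamma_B^2+o(1)$.
\end{enumerate}
\end{proposition}

\subsection{Elementary estimates}

In the first two lemmas, we consider functions satisfying
\begin{equation}\label{eq:class}
0\le\xi\le h,\qquad \int_\Pi(1+r^2)\xi\le M,
\end{equation}
where $h\ge2$. We write $\psi=\calG[\xi]$ and $Q_\tau(x):=\int_{\{\rho(x,\cdot)<\tau\}}\xi$.

\begin{lemma}\label{lem:stream}
Under \eqref{eq:class}, for $0<\tau\le1$ we have
\begin{equation}\label{eq:psi}
\psi(x)\le C_M\Big(\sqrt r+r\Big[1+\log\frac1\tau+Q_\tau(x)\log\big(h(2+r)\big)\Big]\Big).
\end{equation}
In particular $\psi\le C_M(1+r^{3/2})\log h$. For $0\le g\le\xi$, we have
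\begin{equation}\label{eq:Ediff}
0\le E[\xi]-E[\xi-g]\le\int_\Pi\psi g\le C_M(\log h)\Big(\int_\Pi g\Big)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:F} and the identity $\log_+\frac1\rho=\int_0^1\mathbf 1_{\rho<t}\frac{\ud t}t$,
\[
2\pi\psi(x)\le C\sqrt r\int_\Pi\sqrt{r'}\,\xi(x')+\sqrt3\,r\int_0^1Q_t(x)\frac{\ud t}{t}.
\]
Let $t_0=h^{-1/2}(2+r)^{-3/2}$. We bound $Q_t$ by $9\pi hr^3t^2$ for $t<t_0$, using \eqref{eq:ball}. We bound it by $Q_\tau$ for $t_0\le t\le\tau$, and by $M$ for the remaining $t$. This gives \eqref{eq:psi}. The second bound is the case $\tau=1$, and \eqref{eq:Ediff} follows from it by H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix $h$ and $M$.
\begin{enumerate}[label=(\roman*)]
\item For each $L$, we have $\psi(r,z)\to0$ as $|z|\to\infty$, uniformly for $r\le L$ and for symmetric $\xi$ satisfying \eqref{eq:class}.
\item Let $\xi_j$ satisfy \eqref{eq:class} and $\xi_j\rightharpoonup\xi$ in $L^2(\nu)$. If the $\xi_j$ are symmetric, or if the measures $\xi_j\,\ud\nu$ are tight in $z$, then $E[\xi_j]\to E[\xi]$.
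\end{enumerate}
Consequently, $E$ has a symmetric maximizer in $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $G\le C(rr')^{3/4}|x-x'|^{-1/2}$. The region $|x-x'|\ge D$ therefore contributes at most $C_{L,M}D^{-1/2}$ to $\psi(x)$. If $\xi$ is symmetric and $|z|>2D$, the disc $|x-x'|<D$ carries mass at most $2DM/|z|$. By the Cauchy--Schwarz inequality, it contributes at most $C_{L,D}(hM/|z|)^{1/2}$. This proves (i).

For (ii), let $U=\{r<L,\ |z|<D\}$. Take $L$ large, and then $D$ large. By \eqref{eq:Ediff}, and by (i) in the symmetric case, $E[\xi_j]-E[\xi_j\mathbf 1_U]$ is small uniformly in $j$. The same holds for $\xi$. Since $G\in L^2(U\times U)$, we have $E[\xi_j\mathbf 1_U]\to E[\xi\mathbf 1_U]$, and (ii) follows. For the last statement, symmetrize a maximizing sequence and take a weak limit.
\end{proof}

The next lemma shows that it never pays to divide one level of vorticity between different rings, or to discard a part of it.

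\begin{lemma}\label{lem:partition}
Let $(m^c)_c$ be a finite or countable family of nonzero vectors in $[0,\infty)^n$ with $\sum_cm^c_i\le\Gamma_i$ for every $i$. Then
\[
\sum_c\frac{e(m^c)^2}{|m^c|}\le J .
\]
Equality holds only if the family is $(m^B)_{B\in\calB}$ for an optimal partition $\calB$.
\end{lemma}

\begin{proof}
Independently for each $i$, give $i$ the label $c$ with probability $m_i^c/\Gamma_i$. With the remaining probability, give it a private label which is used by no other index. The labels define a random partition. Let $B_c$ be the possibly empty set of indices with label $c$, so that $\mathbb E\,m^{B_c}=m^c$.

By \eqref{eq:e}, the form $e$ is strictly convex. The Jensen and Cauchy--Schwarz inequalities give, with the convention $0/0=0$,
\[
e(m^c)^2\le\big(\mathbb E\,e_{B_c}\big)^2\le|m^c|\ \mathbb E\,\frac{e_{B_c}^2}{\Gamma_{B_c}} .
\]
Dividing by $|m^c|$ and summing over $c$, we obtain the bound. If equality holds, then each $B_c$ is almost surely constant, by strict convexity. Moreover, private labels have probability zero, since a private block makes a positive contribution to \eqref{eq:J}. The partition is then deterministic and optimal.
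\end{proof}

\subsection{Proof of the key proposition (Proposition \ref{prop:key})}

Constants are independent of $\ell$, and we pass to subsequences without further notice. The quantities $e$, $J$ and $R_B$ are evaluated at $\bar\alpha$. Lemma \ref{lem:stream} applies to $\xi$ with $M\le C$ and $\log h\le C\ell$.

\step{1. Lower bound for the energy} Fix an optimal partition and $0<\eta<1$. For $i\in B$, choose $g_i\in\calR(\zeta_i)$ supported within distance $Ch_i^{-1/2}$ of the point $((1-\eta)R_B,0)$. By \eqref{eq:sums}, $\sum_ig_i\in K$ for large $\ell$. If $i$ and $j$ lie in the same block $B$, then \eqref{eq:F} gives
\[
2\pi G\ge(1-\eta)R_B\min(\bar\alpha_i,\bar\alpha_j)\,\ell-o(\ell)\qquad\text{on }\spt g_i\times\spt g_j .
\]
Interactions between different blocks are nonnegative. Letting $\eta\to0$ and using \eqref{eq:sums}, we get
\begin{equation}\label{eq:lower}
\liminf\frac{4\pi E[\xi]}{\ell}\ge\sqrt{2J}.
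\end{equation}

\step{2. Upper bound and the radial marginal} We first split $\xi$ into levels. Let $t_0=0$, and for $i\ge1$ let $t_i$ be the smallest $t\ge0$ with $\int(\xi-t)_+\le\sum_{j>i}\Gamma_j$. By \eqref{eq:major}, $t_i\le\sum_{j\le i}\zeta_j(0)\le Ch_i$. Also $\int(\xi-t_i)_+=\min(\int\xi,\sum_{j>i}\Gamma_j)$. Hence the functions $\xi_i:=(\xi-t_{i-1})_+-(\xi-t_i)_+$ satisfy
\[
\xi=\sum_i\xi_i,\qquad 0\le\xi_i\le Ch_i,\qquad \int_\Pi\xi_i\le\Gamma_i .
\]
As $P[\xi]\le1$, the marginals $\hat\xi_i$ converge weakly to measures $\lambda_i$ on $[0,\infty)$, with total mass at most $\Gamma_i$ and $\sum_i\int r^2\ud\lambda_i\le2$. For $R>0$, put $m(R):=(\lambda_i(\{R\}))_{i=1}^n$.

By \eqref{eq:F},
\begin{equation}\label{eq:Phi}
4\pi E[\xi]=\ell\int_0^\infty\Phi_\ell(s)\,\ud s+O(1),\qquad \Phi_\ell(s):=\iint_{\{\rho<e^{-s\ell}\}}\sqrt{rr'}\,\xi\xi' .
\end{equation}
The functions $\Phi_\ell$ are nonincreasing and uniformly bounded. Using \eqref{eq:ball} and $\min(a,b)\le a^{2/3}b^{1/3}$, we have
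\begin{equation}\label{eq:thick}
\iint_{\{\rho<e^{-s\ell}\}}\sqrt{rr'}\,\xi\,\xi_i'\le C\int_\Pi r\,\xi\,\min\big(\Gamma_i,\ r^3h_ie^{-2s\ell}\big)\le Ce^{-\frac23(s-\alpha_i)\ell}.
\end{equation}
So the level $i$ does not contribute to $\Phi_\ell(s)$ in the limit when $s>\bar\alpha_i$.

For the other levels, fix $s>0$ and $\eta>0$. For large $\ell$, the domain of integration lies in the closed set $\{|r-r'|\le\eta\sqrt{rr'}\}$. The weight $\sqrt{rr'}$ is uniformly integrable, by the impulse bound. Letting $\ell\to\infty$ and then $\eta\to0$, we find
\begin{equation}\label{eq:Philim}
\limsup\Phi_\ell(s)\le\Phi(s):=\sum_{R>0}R\Big(\sum_{i:\,\bar\alpha_i>s}\lambda_i(\{R\})\Big)^2\qquad\text{for }s\notin\{\bar\alpha_1,\dots,\bar\alpha_n\}.
\end{equation}
Estimate \eqref{eq:thick} also provides an integrable majorant for the $\Phi_\ell$. Therefore \eqref{eq:lower}, Fatou's lemma, \eqref{eq:e} and Lemma \ref{lem:partition} give
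\begin{align*}
\sqrt{2J}\le\limsup\frac{4\pi E[\xi]}\ell&\le\int_0^\infty\Phi\,\ud s=\sum_RR\,e(m(R))\\
&\le\Big(\sum_RR^2|m(R)|\Big)^{1/2}\Big(\sum_R\frac{e(m(R))^2}{|m(R)|}\Big)^{1/2}\le\sqrt{2J},
\end{align*}
where the sums run over $R>0$ with $m(R)\ne0$.

Equality thus holds throughout. By Lemma \ref{lem:partition}, the nonzero vectors $m(R)$ are the vectors $m^B$ of an optimal partition $\calB$. In particular, they exhaust the mass of each $\lambda_i$. Equality in the Cauchy--Schwarz inequality and \eqref{eq:sums} identify the corresponding radii as the $R_B$, which are therefore distinct. We have shown that
\begin{equation}\label{eq:leading}
\hat\xi\rightharpoonup\sum_{B\in\calB}\Gamma_B\delta_{R_B},\qquad 4\pi E[\xi]=\sqrt{2J}\,\ell+o(\ell).
\end{equation}

\step{3. Concentration} Let $B_1\in\calB$ be the block containing $1$. By \eqref{eq:H}, we can fix $s_0\in(0,\bar\alpha_1)$ with
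\begin{equation}\label{eq:s0}
4s_0\Gamma_{B_1}^2>e_{B_1}.
\end{equation}
On $(0,\bar\alpha_1)$, the function $\Phi$ is the constant $\sum_BR_B\Gamma_B^2$. We claim that $\Phi_\ell(s_0)$ converges to this constant. Otherwise, by monotonicity of $\Phi_\ell$, inequality \eqref{eq:Philim} would be strict on all of $(s_0,\bar\alpha_1)$ along a subsequence. This contradicts $\int\Phi_\ell\,\ud s\to\int\Phi\,\ud s$.

Let $\xi_B$ be the restriction of $\xi$ to the strip $|r-R_B|<\eta$, where $\eta$ is small and fixed. By \eqref{eq:leading} and the claim,
\[
\sum_BR_B\iint_{\{\rho<e^{-s_0\ell}\}}\xi_B\xi_B'\longrightarrow\sum_BR_B\Gamma_B^2 .
\]
Each double integral is at most $\Gamma_B^2+o(1)$, so each converges to $\Gamma_B^2$. Hence some disc of radius $Ce^{-s_0\ell}$ carries mass $\Gamma_B-o(1)$ of $\xi_B$. This disc must meet its mirror image in $\{z=0\}$, because $\xi_B$ is even in $z$ and has mass $\Gamma_B+o(1)$. After enlarging it, we obtain discs $D_B$ of radius $C_1e^{-s_0\ell}$ and centers $x_B=(r_B,0)$ such that
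\begin{equation}\label{eq:discs}
r_B\to R_B,\qquad \int_{D_B}\xi\to\Gamma_B,\qquad \int_{\Pi\setminus\bigcup D_B}\xi\to0 .
\end{equation}

\step{4. The Lagrange multiplier} Since $K$ is convex, $\xi$ maximizes the linear functional $g\mapsto\int\psi g$ on $K$. The constraint $P\le1$ is satisfied strictly by $0\in K'$. By Lagrange duality, there is $W\ge0$ with $W(1-P[\xi])=0$ such that
\begin{equation}\label{eq:linear}
\int_\Pi\Psi g\le\int_\Pi\Psi\xi\quad\text{for all }g\in K',\qquad\text{where }\Psi=\psi-\tfrac12Wr^2 .
\end{equation}

To compute $W$, fix a smooth cutoff $\chi$ with small support, equal to one near the origin, and put
\[
X=(X^r,X^z):=\frac1r(\rd_zY,-\rd_rY),\qquad Y(x):=\frac12\sum_B\chi(x-x_B)\,r_B(r+r_B)\,z .
\]
The field $X$ is bounded in $C^2$ and supported in a fixed compact subset of $\Pi$. It satisfies
\begin{equation}\label{eq:X}
X(x_B)=(r_B,0),\qquad \nb X(x_B)=-\tfrac12\mathrm{Id}.
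\end{equation}
The flow of $X$ preserves $\nu$, and hence $K'$. As $\psi\in C^1(\Pi)$, \eqref{eq:linear} implies $\int\xi\,X\cdot\nb\Psi=0$. Inserting \eqref{eq:G} and symmetrizing in $(x,x')$, we obtain
\begin{equation}\label{eq:virial}
W\int_\Pi rX^r\xi=\frac12\int_\Pi\frac{X^r}{r}\psi\xi+\frac1{4\pi}\iint\sqrt{rr'}\,\rho^2\calF'(\rho^2)\,H\,\xi\xi',
\end{equation}
where
\[
H(x,x'):=\frac{2(x-x')\cdot(X(x)-X(x'))}{|x-x'|^2}-\frac{X^r(x)}r-\frac{X^r(x')}{r'} .
\]
The function $H$ is uniformly bounded. By \eqref{eq:X}, it tends to $-3$ on $D_B\times D_B$, and to $0$ on $D_B\times D_{B'}$ for $B\ne B'$. By \eqref{eq:F} and \eqref{eq:discs}, the last term in \eqref{eq:virial} therefore equals
\begin{equation}\label{eq:last}
\frac3{8\pi}\sum_BR_B\Gamma_B^2+o(1).
\end{equation}
Next, $\int rX^r\xi\to2$ by \eqref{eq:sums}. Also $\int|1-X^r/r|\psi\xi=o(\ell)$, by \eqref{eq:Ediff}, \eqref{eq:discs} and \eqref{eq:X}. Thus
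\begin{equation}\label{eq:W}
W=\frac12E[\xi]+o(\ell)=\frac{\sqrt{2J}}{8\pi}\,\ell+o(\ell).
\end{equation}
In particular $W>0$, and so $P[\xi]=1$, for large $\ell$.

\step{5. The vorticity function} We estimate $\Psi$ on the disc $D_B$ with $B=B_1$. There, \eqref{eq:F}, \eqref{eq:discs}, \eqref{eq:W} and \eqref{eq:J} give
\[
\psi\ge\frac{R_B\Gamma_Bs_0}{2\pi}\,\ell-o(\ell),\qquad \frac12Wr^2=\frac{R_Be_B}{8\pi\Gamma_B}\,\ell+o(\ell).
\]
By \eqref{eq:s0}, there is $c>0$ such that $\Psi>c\ell$ on $D_{B_1}$. Since $s_0<\bar\alpha_1$, we have $\nu(D_{B_1})>1/h_1$ for large $\ell$.

For $t>0$, let $v(t):=\nu(\{\Psi>t\})$. The set $\{\Psi>t\}$ is bounded, by Lemmas \ref{lem:stream} and \ref{lem:compact}(i). Since $\xi$ is symmetric and nonzero, $\psi$ is strictly decreasing in $|z|$, so the level sets of $\Psi$ are null. Hence $v$ is continuous and nonincreasing, vanishes for large $t$, and satisfies $v(c\ell)>1/h_1$. Recall that $\zeta$ vanishes on $[1/h_1,\infty)$. Define
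\[
f(t):=\zeta(v(t))\ \text{ for }t>0,\qquad f(t):=0\ \text{ for }t\le0,\qquad g:=f(\Psi).
\]
Then $f$ is nondecreasing and vanishes on $(-\infty,c\ell]$. Moreover, $g\in\calR(\zeta)\cap K'$ and $\int_{\{\Psi>t\}}g=Z(v(t))$. It follows that
\[
\int_\Pi\Psi\xi\le\int_0^\infty\int_{\{\Psi>t\}}\xi\ \ud t\le\int_0^\infty Z(v(t))\,\ud t=\int_\Pi\Psi g .
\]
By \eqref{eq:linear}, these are equalities. Thus $\xi$ and $g$ have the same integral over $\{\Psi>t\}$ for every $t>0$. By the layer cake formula, $\int\xi g=\int g^2=\|\zeta\|_{L^2}^2$. Since $\|\xi\|_{L^2}\le\|\zeta\|_{L^2}$, we conclude that $\xi=g$. This proves (ii), and shows that $\Psi\ge c\ell$ on $\spt\xi$.

\step{6. The support and the speed} Let $x\in\spt\xi$. By \eqref{eq:psi} with $\tau=1$,
\[
c\ell+\tfrac12Wr^2\le\psi(x)\le C\big(\sqrt r+r\ell+r\log(2+r)\big).
\]
Together with \eqref{eq:W}, this gives $1/C\le r\le C$. Now apply \eqref{eq:psi} with $\tau=e^{-s\ell}$ to get
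\[
c\ell\le C\big(1+s\ell+Q_\tau(x)\,\ell\big).
\]
If $s\in(0,s_0)$ is fixed and small enough, then $Q_\tau(x)$ is bounded below by a positive constant. By \eqref{eq:discs}, the set $\{\rho(x,\cdot)<\tau\}$ meets some $D_B$. Hence $\spt\xi$ lies within distance $Ce^{-s\ell}$ of the points $x_B$. Together with \eqref{eq:leading} and \eqref{eq:discs}, this proves (i).

Finally, \eqref{eq:X} now shows that $X^r/r=1+O(e^{-s\ell})$ on $\spt\xi$. Since $W$ and $E[\xi]$ are $O(\ell)$ and $P[\xi]=1$, (iii) follows from \eqref{eq:virial} and \eqref{eq:last}. \qed

\section{Non-uniqueness}\label{sec:nonunique}

\subsection{Choice of the profiles}

Fix $k\ge1$ and numbers $1=L_1<L_2<\dots<L_k$. We use $n=2k$ levels, grouped into $k$ pairs. For $t=(t_1,\dots,t_k)$ in the cube $T:=[\frac18,\frac14]^k$, let
\begin{equation}\label{eq:choice}
\Gamma_{2p-1}=\Gamma_{2p}=\frac1{L_p},\qquad \alpha_{2p-1}=L_p^2t_p,\qquad \alpha_{2p}=L_p^2(t_p+1)\qquad(1\le p\le k).
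\end{equation}
We always require $L_{p+1}>10L_p$, so that the $\alpha_i$ are increasing. For $\kappa\in\{1,2\}^k$, let $\calB_\kappa$ be the partition in which the $p$th pair forms one block if $\kappa_p=1$, and two blocks if $\kappa_p=2$.

\begin{lemma}\label{lem:choice}
The numbers $L_p$ can be chosen so that the following holds for all $t\in T$. The optimal partitions are exactly the $\calB_\kappa$ for which $\kappa_p=2$ whenever $t_p<\frac16$, and $\kappa_p=1$ whenever $t_p>\frac16$. Condition \eqref{eq:H} is satisfied, and the radii $R_B$ of an optimal partition are distinct.
\end{lemma}

\begin{proof}
Suppose that a block $B$ meets several pairs, the last of which is the $p$th. Let $B''$ be its part in that pair, and let $B'=B\setminus B''$. Then $\frac18\le e_{B''}\le2$ and $\Gamma_{B''}\le2/L_p$. Moreover,
\[
e_B=e_{B'}+e_{B''}+2\Gamma_{B''}\sum_{i\in B'}\alpha_i\Gamma_i,\qquad \Gamma_B\ge\frac1{L_{p-1}} .
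\]
So $e_B^2/\Gamma_B$ is bounded in terms of $L_1,\dots,L_{p-1}$ alone, whereas $e_{B''}^2/\Gamma_{B''}\ge L_p/128$. If the $L_p$ are chosen successively large enough, splitting $B$ into $B'$ and $B''$ increases the sum in \eqref{eq:J}. Hence every optimal partition is one of the $\calB_\kappa$.

The $p$th pair contributes $\frac12L_p(4t_p+1)^2$ if $\kappa_p=1$, and $L_p(t_p^2+(t_p+1)^2)$ if $\kappa_p=2$. The first value minus the second is
\[
\tfrac12L_p(6t_p-1)(2t_p+1),
\]
which proves the first assertion. Condition \eqref{eq:H} reads $4t_1+1<16t_1$ if $\kappa_1=1$, and $t_1<4t_1$ if $\kappa_1=2$. Both inequalities hold on $T$.

Finally, the ratios $e_B/\Gamma_B$ in the $p$th pair are either $\frac12L_p(4t_p+1)$, or $L_pt_p$ and $L_p(t_p+1)$. They lie in $[L_p/8,5L_p/4]$, and these intervals are disjoint.
\end{proof}

We fix such numbers $L_p$, and write $\zeta_t$, $K_t$, $I_t$ to display the dependence on $t$. Proposition \ref{prop:key} applies to any sequence of parameters in $T$, after passing to a convergent subsequence. Arguing by contradiction and using \eqref{eq:Riesz}, we obtain the following for all large $\ell$ and all $t\in T$. Every maximizer of $E$ in $K_t$ is a translate of a symmetric one. It is a traveling wave in $\calR(\zeta_t)$ with impulse one, and its support is compact and has at least $k$ components. Since $K_t$ contains every competitor in \eqref{eq:Ben} with $\mu=1$,
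\begin{equation}\label{eq:same}
S_1(\zeta_t)\text{ is exactly the set of maximizers of $E$ in $K_t$, and it is nonempty.}
\end{equation}

\begin{lemma}\label{lem:closed}
Fix a large $\ell$. If $t^j\to t$ in $T$ and $\xi_j\in S_1(\zeta_{t^j})$ are symmetric, then a subsequence of $\xi_j$ converges in $L^1(\nu)$ to an element of $S_1(\zeta_t)$.
\end{lemma}

\begin{proof}
We have $Z(v)=\sum_i\Gamma_i\Theta(h_iv)$, where $\Theta(v)=\int_0^v\varphi$ is concave and nondecreasing. Thus $\Theta(bv)\ge\min(1,b)\Theta(v)$ for $b>0$. For any $\eta\in(0,1)$, it follows that $(1-\eta)K_t\subset K_{t^j}$ when $j$ is large. Hence $\liminf I_{t^j}\ge I_t$.

A weak $L^2$ limit $\xi$ of $\xi_j$ lies in $K_t$, and $E[\xi_j]\to E[\xi]$ by Lemma \ref{lem:compact}. By \eqref{eq:same}, $\xi\in S_1(\zeta_t)$. In particular,
\[
\|\xi_j\|_{L^2}=\|\zeta_{t^j}\|_{L^2}\to\|\zeta_t\|_{L^2}=\|\xi\|_{L^2},
\]
so the convergence is strong in $L^2$. These nonnegative functions have the same integral, and so they converge in $L^1$ as well.
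\end{proof}

\subsection{Proof of Theorems \ref{thm:two} and \ref{thm:many}}

\step{1. The type of a maximizer} Equip the finite measures on $[0,\infty)$ with the bounded Lipschitz distance. It metrizes weak convergence and is dominated by the total variation distance. Define
\[
\calM_\kappa:=\Big\{\sum_{B\in\calB_\kappa}\Gamma_B\delta_{R_B}\ :\ t\in T,\ \calB_\kappa\text{ is optimal at }t\Big\}.
\]
These sets are compact. They are also pairwise disjoint, since a measure in $\calM_\kappa$ has an atom of mass $2/L_p$ if and only if $\kappa_p=1$. Let $3d>0$ be the smallest distance between two of them.

By Proposition \ref{prop:key}(i), the following holds for large $\ell$. For every $t\in T$ and $\xi\in S_1(\zeta_t)$, the marginal $\hat\xi$ is within distance $d$ of exactly one $\calM_\kappa$. We call this $\kappa$ the \textit{type} of $\xi$. Type is invariant under translations, and maximizers of different types are at least $d$ apart in $L^1(\nu)$.

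If maximizers of type $\kappa$ exist along a sequence with $\ell\to\infty$ and $t\to\bar t$, then the partition in Proposition \ref{prop:key} must be $\calB_\kappa$. In particular, $\calB_\kappa$ is optimal at $\bar t$. By Lemma \ref{lem:choice}, for large $\ell$ the type of any maximizer therefore satisfies
\begin{equation}\label{eq:faces}
\kappa_p=2\ \text{ if }t_p=\tfrac18,\qquad \kappa_p=1\ \text{ if }t_p=\tfrac14 .
\end{equation}

\step{2. The covering argument} Fix a large $\ell$, and let
\[
T_\kappa:=\{t\in T:\ S_1(\zeta_t)\text{ contains an element of type }\kappa\}.
\]
These sets cover $T$ by \eqref{eq:same}, and they are closed by Lemma \ref{lem:closed}. By \eqref{eq:faces}, none of them meets two opposite faces of $T$.

We use Lebesgue's covering theorem \cite[Chapter IV]{HW}: if finitely many closed sets cover a $k$-dimensional cube and none of them meets two opposite faces, then some point belongs to at least $k+1$ of the sets. It yields $t=t(\ell)\in T$ such that $S_1(\zeta_t)$ contains maximizers of $k+1$ different types.

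Now take $k=N$ and $\varphi$ smooth. Since $\ud\nu=\ud(r^2/2)\,\ud z$, the function $\zeta_t\big(\pi[(r^2/2-1)^2+z^2]\big)$ belongs to $\calR(\zeta_t)\cap C_c^\infty(\Pi)$. This proves Theorem \ref{thm:many}.

\step{3. Two levels} Take $k=1$ and $\Lambda=e^{2\ell}$. By Step 2, there are symmetric maximizers of both types at $t=t(\ell)$. Both partitions are optimal at any limit point of $t(\ell)$, so $t(\ell)\to\frac16$. At $t=\frac16$, we have
\[
J=\tfrac{25}{18},\qquad R_{\{1,2\}}=1,\qquad R_{\{1\}}=\tfrac15,\qquad R_{\{2\}}=\tfrac75 .
\]
Proposition \ref{prop:key}(i) gives the limits of the supports. The two maximizers have the same energy. By Proposition \ref{prop:key}(iii), the difference of their speeds thus tends to
\[
\frac{3}{16\pi}\Big(4-\frac15-\frac75\Big)=\frac9{20\pi}.
\]
Type is constant along $L^1$-continuous curves of maximizers. By \eqref{eq:faces}, no such curve can join $t=\frac18$ to $t=\frac14$.

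It remains to rescale. Let $\mu=\Lambda^{2t/3}$, and let $\zeta$ be the profile in Theorem \ref{thm:two}. The map $\xi\mapsto\mu^{-3/2}\xi(\mu^{-1/2}\,\cdot)$ sends $\calR(\zeta_t)$ onto $\calR(\zeta)$. It multiplies impulses by $\mu$, energies by $\mu^{1/2}$ and speeds by $\mu^{-1/2}$. Hence it maps $S_1(\zeta_t)$ onto $S_\mu(\zeta)$. The value $t=\frac16$ corresponds to $\mu=\Lambda^{1/9}$, and the interval $[\frac18,\frac14]$ to $[\Lambda^{1/12},\Lambda^{1/6}]$. This proves Theorem \ref{thm:two}. \qed

\section{Orbital stability}\label{sec:stab}

By scaling, we may assume that $\mu=1$ and $\zeta=\zeta_t$, with $t\in T$ and a large $\ell$ now fixed. Write $S=S_1(\zeta)$ and $\Gamma=\sum_i\Gamma_i$. Let $S^\kappa\subset S$ be the set of maximizers of type $\kappa$. These sets are translation invariant and at least $d$ apart. We first show compactness of maximizing sequences, using the method of Burchard and Guo \cite{BG}.

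\begin{lemma}\label{lem:maxseq}
If $g_j\in K$ and $E[g_j]\to I$, then a subsequence of suitable translates of $g_j$ converges in $L^1(\nu)$ to an element of $S$.
\end{lemma}

\begin{proof}
By \eqref{eq:Riesz} and Lemma \ref{lem:compact}, a subsequence of $g_j^*$ converges weakly to some $\bar g\in S$. We have $\|g_j^*\|_{L^2}\le\|\zeta\|_{L^2}=\|\bar g\|_{L^2}$ and $\int g_j^*\le\Gamma=\int\bar g$. Hence the convergence is strong in $L^2$ and in $L^1$. Choose $L,D$ so that $\spt\bar g\subset\{1/L<r<L,\ |z|<D\}$.

For $r,r',u>0$, put
\[
N[g](r,r',u):=\iint_{\{|z-z'|<u\}}g(r,z)\,g(r',z')\,\ud z\,\ud z',\qquad w(r,r',u):=-\rd_uG\big((r,u),(r',0)\big)>0 .
\]
Then $2E[g]=\iiint w\,N[g]\,rr'\,\ud r\,\ud r'\,\ud u$, and $N[g^*]\ge N[g]$ pointwise by the Riesz inequality. The weight $w$ is bounded below by a positive constant on the box $[1/L,L]^2\times[2D,2D+1]$. Since $E[g_j^*]-E[g_j]\to0$, the integral of $(N[g_j^*]-N[g_j])\,rr'$ over this box tends to zero. The integral of $N[g_j^*]\,rr'$ over the box tends to $\Gamma^2$. Therefore
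\[
\liminf\iint_{\{|z-z'|<2D+1\}}g_j\,g_j'\ge\Gamma^2 .
\]
As $\int g_j\le\Gamma$, we can translate $g_j$ so that all but $o(1)$ of its mass lies in $\{|z|<2D+1\}$. By Lemma \ref{lem:compact}(ii) and \eqref{eq:same}, any weak limit of these translates belongs to $S$. Strong convergence follows as it did for $g_j^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume that $\varepsilon<d$ and $h\ge\max(2,\zeta(0))$. Suppose that the conclusion fails. Since solutions are continuous in time in our norm, there are solutions $\xi_j$, elements $\bar\xi_j\in S^\kappa$ and times $s_j$ such that
\[
0\le\xi_j(0)\le h,\qquad \int_\Pi(1+r^2)\,|\xi_j(0)-\bar\xi_j|\to0,\qquad \dist(\xi_j(s_j),S^\kappa)=\varepsilon .
\]
Then $P[\xi_j(0)]\to1$. Comparing both $\xi_j(0)$ and $\bar\xi_j$ with their minimum and using \eqref{eq:Ediff}, we also get $E[\xi_j(0)]\to I$.

Let $c_j=\min(1,1/P[\xi_j(0)])$. Let $g_j$ be the function obtained by transporting $c_j\min(\xi_j(0),\bar\xi_j)$ up to time $s_j$ with the flow of $\xi_j$. This flow preserves $\nu$, and the impulse of $\xi_j$ is conserved. Hence
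\[
g_j\in K,\qquad 0\le g_j\le\xi_j(s_j),\qquad \int_\Pi(\xi_j(s_j)-g_j)\to0 .
\]
By conservation of energy and \eqref{eq:Ediff}, $E[g_j]\to I$.

Lemma \ref{lem:maxseq} now shows that, up to translations and a subsequence, $\xi_j(s_j)\to\bar\xi\in S$ in $L^1(\nu)$. The functions are nonnegative and $P[\xi_j(s_j)]\to1=P[\bar\xi]$, so the convergence holds with the weight $1+r^2$ as well. Thus $\bar\xi\in S$ and $\dist(\bar\xi,S^\kappa)=\varepsilon$. This is impossible, because $0<\varepsilon<d$.
\end{proof}

\end{document}
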